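\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Ger}{\mathsf{Ger}}
\renewcommand{\Bar}{\mathtt{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bal}{\mathrm{bal}}

\begin{document}
\title{Strict and minimal cyclic models for the dg dual of the BV operad}
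\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a strict cyclic operad model for the dg dual $\Bar^c\BV^*$ of the Batalin--Vilkovisky operad that is finite dimensional in each arity $\geq 3$, and we give a closed formula for all operations of the cyclic minimal model.
We also show that the complex underlying Willwacher's model $Q\BV$ carries no strict model, and that every minimal model has operations with arbitrarily many inputs.
\end{abstract}
\maketitle

\section{Introduction}
The homology $\BV$ of the framed little 2-disks operad carries a cyclic structure \cite{Budney}. Its dg dual $\Bar^c\BV^*$, the cobar construction of the dual cooperad, is therefore a 1-shifted cyclic operad. The Feynman transform of this operad computes the cohomology of the handlebody groups \cite{Giansiracusa,BBW}, which is one reason to look for small models.

If the cyclic structure is ignored, the Koszul dual operad of \cite{GCTV} is such a model. Drummond-Cole and Vallette \cite{DCV} used it to show that, omitting the unit,
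\begin{equation}\label{equ:DCV}
H(\Bar^c\BV^*((r)))\cong
\begin{cases}
H_c^\bullet(\M_{0,r}) & \text{if $r\geq 3$},\\
u\Q[u][1] & \text{if $r=2$},
\end{cases}
\end{equation}
with $|u|=2$. They obtain the operations on the cohomology by homotopy transfer. In the cyclic setting, the best result known to us is that of Willwacher \cite[Theorem 1.1]{W}. His model $Q\BV$ has components $\Q[v_1,\dots,v_r]\otimes \BV((r))[6-2r]$ for $r\geq 3$, and is an $\infty$-operad with binary and ternary operations. It is neither strict nor minimal, and Willwacher points out the lack of an explicit description of the minimal model. (The recent hypergraph operad of Merkulov \cite{Merkulov} is a cyclic model for $\BV$ itself.)

We give explicit cyclic models of both kinds. For the strict one we replace each factor $\Q[v_a]$ by the dg $\Q[u]$-module
\begin{equation}\label{equ:C}
C=\bigoplus_{j\geq 0}\Big(\Q[u]/(u^{2j+2})\cdot x_j\ \oplus\ \Q[u]/(u^{2j+1})\cdot y_j\Big),
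\qquad dx_j=0,\quad dy_j=ux_j-x_{j-1},
\end{equation}
where $|x_j|=-2j$, $|y_j|=1-2j$ and $x_{-1}=0$. We set $S\BV((2))=u\Q[u][1]$, and for $r\geq 3$ we let
\[
S\BV((r))\subset C^{\otimes r}\otimes\BV((r))[6-2r]
\]
be the span of the monomials of level $\leq r-3$ and weight $\geq 0$, as defined in section \ref{sec:trunc}.

\begin{thm}\label{thm:strict}
The differential and the binary compositions of section \ref{sec:S} make $S\BV$ into a strict 1-shifted cyclic dg operad, finite dimensional in every arity $r\geq 3$. Formula \eqref{equ:f} defines a strict, weight preserving quasi-isomorphism
\[
\Phi:\Bar^c\BV^*\longrightarrow S\BV .
\]
\end{thm}

The minimal model is most easily stated in dual form. Let $\sM$ be the free cyclic operad generated by elements $\delta_1,\delta_2,\dots$ of arity $2$ and degrees $|\delta_k|=1-2k$, with the transposition acting on $\delta_k$ by $(-1)^{k-1}$, and by the spaces $H^\bullet(\M_{0,r})[2r-6]$ in arities $r\geq 3$.

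\begin{thm}\label{thm:minimal}
The formulas
\begin{equation}\label{equ:main}
d\delta_k=-\sum_{i+j=k}\delta_i\delta_j,
\qquad
dg=\sum_T\Res_T\int_{K_{E(T)}}\Big(\prod_c\Hol_c\Big)\,\rho_T(g)
\quad\text{for $g\in H^\bullet(\M_{0,r})$}
\end{equation}
define a decomposable differential on $\sM$ with rational coefficients. There is a quasi-isomorphism of cyclic operads $\sM\to\BV$ that sends $\delta_1$ to the BV operator, $1\in H^0(\M_{0,3})$ to the product, and all other generators to zero. Dually, \eqref{equ:main} gives a minimal 1-shifted cyclic $\infty$-operad structure on \eqref{equ:DCV} that is quasi-isomorphic to $\Bar^c\BV^*$.
\end{thm}

Here $T$ runs over the stable trees with $r$ legs and at least one edge, $\rho_T$ is the restriction to the corresponding boundary stratum, $\Res_T$ is the iterated residue, and $K_E$ is a compact polyhedron in $\R^E/\R$. The product is over the edges and legs $c$ of $T$, and $\Hol_c$ is the path ordered exponential of $\sum_k\delta_kF_c^k$ for an explicit curvature form $F_c$. All of these are defined in section \ref{sec:M}. Thus every operation is a single Chern--Weil type integral, in which an input $u^k$ is replaced by the $k$-th power of a curvature, see \eqref{equ:muT}.

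Our last result shows that a strict model needs the elements of positive degree that $C$ introduces, and that the sum in \eqref{equ:main} cannot be cut off.

\begin{thm}\label{thm:lower}
Let $\sO$ be a 1-shifted cyclic $\infty$-operad quasi-isomorphic to $\Bar^c\BV^*$.
\begin{enumerate}
\item If $\sO$ is strict, then $\sO((3))$ is non-zero in degrees $1$ and $2$. In particular, the symmetric sequence underlying $\sO$ is neither $Q\BV$ nor $H(\Bar^c\BV^*)$.
\item If $\sO$ is minimal, then it has a non-zero operation with $N$ inputs for every $N\geq 2$.
\end{enumerate}
\end{thm}

Strict models and minimal models exist for general reasons. The content of Theorems \ref{thm:strict} and \ref{thm:minimal} is the finite dimensionality and the formulas. The proof of Theorem \ref{thm:strict} takes two ideas from \cite{W}: the use of genus zero intersection numbers to write down the comparison map, and the reduction of its surjectivity to the classes of top degree. The proof of Theorem \ref{thm:minimal} passes through a cyclic version of the resolution of $\BV$ with a strict BV operator, which in the non-cyclic case is due to Salvatore--Wahl \cite{SW} and Bellier \cite{Bellier}. It also uses the holonomy of flat superconnections, as in \cite{Chen,Igusa}.

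Section \ref{sec:notation} fixes conventions. We construct $S\BV$ in section \ref{sec:S} and prove Theorem \ref{thm:strict} in section \ref{sec:proof1}. Sections \ref{sec:M} and \ref{sec:proof2} do the same for $\sM$ and Theorem \ref{thm:minimal}, independently of the two preceding sections. Theorem \ref{thm:lower} is shown in section \ref{sec:lower}.

\section{Notation and prerequisites}\label{sec:notation}
\subsection{Graded vector spaces and trees}
The ground field is $\Q$, differentials have degree $+1$, and $[j]$ lowers degrees by $j$. The Koszul sign rule applies to all permutations of elements and operators. In particular, odd operators acting on different tensor factors anticommute.

Our trees $T$ are unrooted, and their legs are labelled by a finite set $A$, whose cardinality is denoted by $r$. We write $E=E(T)$ for the set of internal edges and $\st(w)$ for the set of half-edges at a vertex $w$. Legs count as half-edges, and an edge is a pair of half-edges $e=\{\alpha,\beta\}$. A tree is \emph{stable} if all its vertices are at least trivalent. A \emph{splitting} of $A$ is a stable tree with one edge, that is, an unordered partition $A=A_1\sqcup A_2$ with $|A_i|\geq 2$. The stars of its two vertices are $A_1\sqcup\alpha$ and $A_2\sqcup\beta$.

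\subsection{Cyclic $\infty$-operads}
We use the conventions of \cite[Section 2]{W}, see also \cite{GK,Ward}, except that we identify 1-shifted operads with their augmentation ideals. For a symmetric sequence $\sO$ in arities $\geq 2$ let $\sO(T)=\bigotimes_w\sO((\st(w)))$. A 1-shifted cyclic $\infty$-operad structure on $\sO$ is a square-zero coderivation $D$ of degree $1$ on the cofree cooperad $\Bar\sO=\bigoplus_T\sO(T)$. It is determined by operations $\mu_T:\sO(T)\to\sO((A))$ of degree $1$, whose inputs are the vertices of $T$. An $\infty$-morphism is a morphism of bar constructions. Every $\sO$ is $\infty$-quasi-isomorphic to $\Bar^c\Bar\sO$.

We call $\sO$ \emph{minimal} if its differential vanishes, and \emph{strict} if $\mu_T=0$ whenever $T$ has at least three vertices. A strict structure thus consists of a differential $d$ and equivariant edge contractions $\mu_e$ such that
\begin{equation}\label{equ:strict}
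d\mu_e+\mu_ed=0,\qquad \mu_e\mu_{e'}+\mu_{e'}\mu_e=0
\end{equation}
on trees with two and three vertices respectively. Strict operads that are $\infty$-quasi-isomorphic are connected by a zigzag of strict quasi-isomorphisms, through the bar-cobar construction.

For $\sO$ strict, a morphism $\Bar^c\BV^*\to\sO$ is the same as an equivariant family of degree zero elements $f_A\in\sO((A))\otimes\overline{\BV}((A))$ satisfying the Maurer--Cartan equation
\begin{equation}\label{equ:MC}
df_A+\sum(\mu_e\otimes\circ_e)(f_{A_1\sqcup\alpha}\otimes f_{A_2\sqcup\beta})=0 .
\end{equation}
Here $\overline\BV$ is the augmentation ideal, $\circ_e$ is its composition, and the sum is over all trees with one edge, bivalent vertices allowed.

\subsection{The BV operad}\label{sec:BV}
We refer to \cite{Getzler,KSV,SW} for the following facts. In arity two, $\BV((2))$ is the exterior algebra $\Lambda$ on an element $\Delta$ of degree $-1$ that is fixed by the transposition. Let $\Delta_a$ denote composition with $\Delta$ at the half-edge $a$. Then
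\begin{equation}\label{equ:balanced}
\circ_e\Delta_\alpha=\circ_e\Delta_\beta\qquad\text{for $e=\{\alpha,\beta\}$}.
\end{equation}
For $r\geq 3$ the space $\BV((A))$ is the homology of the trivial principal $(S^1)^A$-bundle over $\M_{0,A}$ given by the tangent rays at the markings. It is hence a free $\Lambda^{\otimes A}$-module, and its quotient by the images of the $\Delta_a$ is $H_\bullet(\M_{0,A})$. The latter vanishes in homological degrees $>r-3$. In particular, for $r\geq3$ the space \eqref{equ:DCV} lives in degrees between $r-3$ and $2r-6$.

We write $c_A\in\BV((A))$ for the class of a point. The operad $\BV$ is generated by $c_3$ and $\Delta$. The part of degree $-1$ has a basis $E_{ab}=E_{ba}$, $a\neq b\in A$, such that
\begin{equation}\label{equ:E}
\Delta_ac_A=\sum_{b\neq a}E_{ab},\qquad
\circ_e\Delta_\alpha(c_{A_1\sqcup\alpha}\otimes c_{A_2\sqcup\beta})=\sum_{a\in A_1,\,b\in A_2}E_{ab},
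\end{equation}
see \cite[Section 6.2]{BBW} or \cite[Section 2.7]{W}.

As a non-cyclic operad, $\BV$ contains the Gerstenhaber operad $\Ger$. For a root $0\in A$, composition gives an isomorphism $\Lambda^{\otimes(A\setminus 0)}\otimes\Ger(A\setminus0)\cong\BV((A))$, so that $\dim\BV((r))=2^{r-1}(r-1)!$. The operad $\Ger$ is Koszul and self-dual up to shifts \cite[Section 13.3]{LV}. Thus the homology of its bar construction with $r-1$ inputs is concentrated on binary trees and has dimension $(r-1)!$.

\subsection{Connection forms and residues}\label{sec:conn}
For $r\geq 3$ consider the cohomology algebras $\cR_A=\BV((A))^*$ and $\cH_A=H^\bullet(\M_{0,A})\subset\cR_A$. The circle actions give derivations $\iota_a$ of $\cR_A$ of degree $-1$, dual to the $\Delta_a$. Let $(\omega_{ab})$ be the basis of $\cR_A^1$ dual to $(E_{ab})$. By \eqref{equ:E}, $\iota_a\omega_{bc}$ is $1$ if $a\in\{b,c\}$ and $0$ otherwise. Hence the classes
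\begin{equation}\label{equ:theta}
\theta_a=\frac1{r-1}\sum_{b\neq a}\omega_{ab}-\frac1{(r-1)(r-2)}\sum_{\{b,c\}\not\ni a}\omega_{bc}
\end{equation}
satisfy $\iota_a\theta_a=1$ and $\iota_b\theta_a=0$ for $b\neq a$. By the Leray--Hirsch theorem $\cR_A=\cH_A[\theta_a]_{a\in A}$, with $\iota_a=\partial/\partial\theta_a$. Here the brackets denote the adjunction of free odd variables.

For a stable tree $T$ put $\cR_T=\bigotimes_w\cR_{\st(w)}$ and $\cH_T=\bigotimes_w\cH_{\st(w)}$. For an edge $e=\{\alpha,\beta\}$ put $\theta_e=\theta_\alpha+\theta_\beta$. We will use the subalgebras
\[
\cR_T^{\bal}=\bigcap_{\{\alpha,\beta\}\in E}\ker(\iota_\alpha-\iota_\beta)=\cH_T[\theta_c]_{c\in A\sqcup E},
\qquad
\cB_T=\cR_T^{\bal}\cap\bigcap_{a\in A}\ker\iota_a=\cH_T[\theta_e]_{e\in E}.
\]
On these we write $\iota_e=\iota_\alpha=\iota_\beta$. The residue is the map $\Res_T=\prod_{e\in E}\iota_e:\cB_T\to\cH_T$. Its sign depends on an ordering of $E$.

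For $U\subset E$ let $T_U$ be obtained from $T$ by contracting the edges \emph{not} in $U$. Cocomposition is an algebra morphism $\rho_U:\cR_{T_U}\to\cR_T$, since it is induced by a gluing map of spaces \cite{KSV}. It commutes with $\iota_h$ for every half-edge $h$ of $T_U$. By \eqref{equ:balanced}, its image is killed by $\iota_\alpha-\iota_\beta$ for $\{\alpha,\beta\}\in E\setminus U$. We write $\rho_T=\rho_\emptyset$, and note that $\rho_T(\cH_A)\subset\cB_T$.

If $T$ is a splitting, then by \eqref{equ:E} the number $\iota_e\rho_T\omega_{ab}$ is $1$ if $e$ separates $a$ from $b$, and $0$ otherwise. If $m$ legs are separated from $a$, it follows that
\begin{equation}\label{equ:kappa}
\iota_e\rho_T\theta_a=\frac{m(m-1)}{(r-1)(r-2)}.
\end{equation}
These are the coefficients of the well known symmetric expression for $\psi_a$ in terms of boundary divisors.

\subsection{Intersection numbers}
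For $r\geq 3$ define
\[
p_A=\sum_{k\in\mathbb Z_{\geq0}^A}\Big(\int_{\MM_{0,A}}\prod_a\psi_a^{k_a}\Big)\prod_a\frac{v_a^{k_a}}{k_a!}
=(r-3)!\sum_{|k|=r-3}\ \prod_a\frac{v_a^{k_a}}{k_a!^2},
\]
and let $\partial_a=\partial/\partial v_a$. The genus zero topological recursion relation gives, for $a\neq b$,
\begin{equation}\label{equ:TRR}
(\partial_a+\partial_b)p_A=\sum p_{A_1\sqcup\alpha}\,p_{A_2\sqcup\beta}\big|_{v_\alpha=v_\beta=0},
\end{equation}
where the sum is over the splittings separating $a$ from $b$. This is \cite[Lemma 4.2]{W} after the substitution $v\mapsto-v$. It expresses that $\psi_a+\psi_b$ is the sum of the boundary divisors separating $a$ from $b$.

\section{The $S$-construction of a cyclic operad}\label{sec:S}
In this section $\sP$ is a graded cyclic operad with an $S_2$-invariant element $\Delta\in\sP((2))$ of degree $-1$ and square zero. We will compose elements of $C^{\otimes A}\otimes\sP((A))$ by composing in $\sP$ and pairing the two copies of $C$ that meet at the edge.

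\subsection{The pairing}
The differential in \eqref{equ:C} is well defined, because $u^{2j+1}$ kills both $ux_j$ and $x_{j-1}$. Put $\kappa_{jl}=(-1)^l/2$ for $l\in\{j-1,j\}$, and $\kappa_{jl}=0$ otherwise. We define a symmetric bilinear form of degree $-1$ on $C$ by
\[
\langle u^my_j,u^nx_l\rangle=\langle u^nx_l,u^my_j\rangle=
\begin{cases}(-1)^n\kappa_{jl}&\text{if $m+n=j+l$},\\0&\text{otherwise},\end{cases}
\]
and by letting elements of equal parity pair to zero.

\begin{lemma}\label{lem:pairing}
This form is well defined, and for $z,z'\in C$ we have
\[
\langle uz,z'\rangle+\langle z,uz'\rangle=0,\qquad
\langle dz,z'\rangle+(-1)^{|z|}\langle z,dz'\rangle=0 .
\]
\end{lemma}
\begin{proof}
If $\kappa_{jl}\neq0$ then $j+l\leq 2j$ and $j+l\leq 2l+1$. Hence the formula gives zero for $m\geq 2j+1$ and for $n\geq 2l+2$, and the form is well defined. The first identity follows from the sign $(-1)^n$.

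For the second we may assume $z=u^my_j$ and $z'=u^ny_l$ with $m+n+1=j+l$, and we must show $\langle z,dz'\rangle=\langle z',dz\rangle$. We have
\[
\langle z,dz'\rangle=(-1)^{n+1}(\kappa_{jl}+\kappa_{j,l-1}).
\]
This includes the case $l=0$, since then $j\geq1$. The expression vanishes unless $|j-l|=1$, so by symmetry we may take $l=j+1$. Then $m\equiv n$ modulo $2$, and both sides equal $(-1)^{n+j+1}/2$.
\end{proof}

\subsection{The operad structure}
For $r\geq 3$ we set
\[
\hS\sP((A))=C^{\otimes A}\otimes\sP((A))[6-2r],\qquad d=\sum_{a\in A}(d_a+u_a\Delta_a),
\]
where $d_a$ and $u_a$ act on the $a$-th copy of $C$. In arity two we set $\hS\sP((2))=u\Q[u][1]$, and we write $s_k$ for the basis element of degree $2k-1$. The transposition acts on $s_k$ by $(-1)^{k-1}$. In other words, a bivalent vertex decorated by $s_k$ has a direction, and reversing it produces this sign.

For $X,Y$ of arity $\geq3$ we define the compositions
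\begin{align}
\mu_e(X\otimes Y)&=\big(\langle-,-\rangle_{\alpha\beta}\otimes\circ_e\big)(X\otimes Y),\label{equ:mu1}\\
\mu_e(s_k\otimes X)&=u_a^kX,\label{equ:mu2}\\
\mu_e(s_k\otimes s_l)&=s_{k+l}.\label{equ:mu3}
\end{align}
In \eqref{equ:mu1} we pair the copies of $C$ at the two halves of $e=\{\alpha,\beta\}$. In \eqref{equ:mu2} the bivalent vertex is attached at $a$ and directed towards $X$. In \eqref{equ:mu3} both vertices point in the direction from $s_k$ to $s_l$. Reading \eqref{equ:mu3} in the opposite direction multiplies both sides by $(-1)^{k+l-1}$, so the definition is equivariant. All three maps have degree $1$. For \eqref{equ:mu1}, note that the shifts contribute $+2$.

\begin{prop}\label{prop:S}
With these compositions $\hS\sP$ is a strict 1-shifted cyclic dg operad.
\end{prop}
\begin{proof}
Clearly $d^2=0$, and \eqref{equ:mu2} and \eqref{equ:mu3} anticommute with $d$. For \eqref{equ:mu1}, Lemma \ref{lem:pairing} and \eqref{equ:balanced} give
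\[
\mu_e(d_\alpha+d_\beta)=0,\qquad
\mu_e(u_\alpha\Delta_\alpha+u_\beta\Delta_\beta)=\mu_e(u_\alpha+u_\beta)\Delta_\alpha=0 .
\]
The other terms of $d$ anticommute with $\mu_e$ by the sign rule.

It remains to check the second relation in \eqref{equ:strict}. A tree with three vertices is a path, and there are six cases, with $X,Y,Z$ of arity $\geq3$.
\begin{itemize}
\item The paths $(X,Y,Z)$, $(s_k,X,Y)$ and $(s_k,X,s_l)$. Apart from the associative composition in $\sP$, the two contractions are odd operators on different tensor factors. Hence they anticommute.
\item The path $(X,s_k,Y)$, with $s_k$ directed towards $Y$. On $s_k\otimes X\otimes Y$ the two terms add up to
\[
\mu_e\big(u_\beta^k+(-1)^{k-1}u_\alpha^k\big)(X\otimes Y),
\]
which vanishes by Lemma \ref{lem:pairing}.
\item The path $(s_k,s_l,X)$. The two terms are $u_a^{k+l}X$ and $-u_a^ku_a^lX$.
\item The path $(s_k,s_l,s_m)$. The two terms are $s_{k+l+m}$ and $-s_{k+l+m}$.\qedhere
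\end{itemize}
\end{proof}

\subsection{The finite dimensional suboperad}\label{sec:trunc}
We give $u^mx_j$ and $u^my_j$ the \emph{level} $j$. We give $u$, $x_j$, $y_j$ the \emph{weights} $2$, $-2j$, $2-2j$, and $s_k$ the weight $2k$. Consider a monomial in $\hS\BV((r))$, $r\geq 3$, whose $\BV$-factor has homological degree $q$. Its level is the sum of the levels of its $C$-factors, and its weight is $2r-6-2q$ plus the sum of their weights.

The differential and the compositions preserve the total weight. Indeed, the pairing removes two factors of total weight $2$, while the sum of the offsets $2r-6$ grows by $2$. No structure map increases the total level, and \eqref{equ:mu1} increases the sum of the numbers $r-3$ by one. Hence the monomials of level $\leq r-3$ and weight $\geq0$, together with the $s_k$, span a dg suboperad
\[
S\BV\subset\hS\BV .
\]
It is finite dimensional in each arity $r\geq3$, because $C$ is finite dimensional in each level.

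\subsection{Comparison with the $Q$-construction}\label{sec:Q}
Up to sign conventions, the part of arity $\geq3$ of Willwacher's construction is the strict operad
\[
Q'\sP((A))=\Q[v_a]_{a\in A}\otimes\sP((A))[6-2r],\qquad
d=\sum_a\Delta_a\partial_a,\qquad
\mu_e=-\circ_e\Delta_\alpha\big|_{v_\alpha=v_\beta=0},
\]
with $|v_a|=-2$. Let $x_j^a$ and $y_j^a$ be the operators inserting $x_j$ and $y_j$ as the $a$-th copy of $C$. We put $\xi_j^a=x_j^a-y_j^a\Delta_a$ and $\xi_{-1}^a=0$, and define
\[
\xi:Q'\sP\to\hS\sP,\qquad
\prod_a\frac{v_a^{k_a}}{k_a!}\otimes p\ \longmapsto\ \Big(\prod_a\xi^a_{k_a}\Big)p .
\]
For $\sP=\BV$ we give $v_a$ level $1$ and weight $-2$, and we let $Q^+\BV\subset Q'\BV$ be the part of weight $\geq0$. Its elements automatically have level $\leq r-3$. We write $\gamma_A=\xi(1\otimes c_A)$, a cocycle of degree $2r-6$.

\begin{lemma}\label{lem:xi}
The map $\xi$ is a morphism of strict operads. It restricts to quasi-isomorphisms $Q^+\BV((A))\to S\BV((A))$ for $r\geq 3$. The cohomology of these complexes is $H_\bullet(\M_{0,A})[6-2r]\cong H_c^\bullet(\M_{0,A})$, and it is spanned by iterated compositions of the classes $[\gamma_{A'}]$.
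\end{lemma}
\begin{proof}
We compute
\[
(d_a+u_a\Delta_a)\xi_j^a=u_ax_j^a\Delta_a-(u_ax^a_j-x^a_{j-1})\Delta_a=\xi_{j-1}^a\Delta_a,
\]
so $\xi$ is a chain map. Applying \eqref{equ:mu1} to $\xi_j^\alpha\xi_l^\beta$ gives $-(\langle y_j,x_l\rangle+\langle x_j,y_l\rangle)\circ_e\Delta_\alpha$. This is $-\circ_e\Delta_\alpha$ for $j=l=0$ and zero otherwise, so $\xi$ respects the compositions.

Now restrict $\xi$ to the subcomplexes of level $\leq r-3$ and filter by the level minus $q$. This filtration is finite. The associated graded differential vanishes on the source. On the target it is induced by $u^my_j\mapsto u^{m+1}x_j$, an injective map with cokernel spanned by the $x_j$. The associated graded of $\xi$ replaces $v_a^j/j!$ by $x_j$, and is thus a quasi-isomorphism. Passing to the summands of weight $\geq0$ proves the second claim.

The complex $(\Q[v]\otimes\Lambda,\Delta\partial_v)$ has cohomology $\Q$, and $\BV((A))$ is free over $\Lambda^{\otimes A}$. Hence $H(Q'\BV((A)))$ is the shifted quotient of $\BV((A))$ by the images of the $\Delta_a$. It lives in the weights $2(r-3-q)\geq0$. Finally, $\BV((A))$ is spanned by stable trees with a product $c_{\st(w)}$ at each vertex, a $\Delta$ on each edge, and a $\Delta$ on some of the legs. Only the trees without $\Delta$ on the legs survive in the quotient, and up to sign these are the required compositions.
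\end{proof}

The last statement is Getzler's description of the generators of the gravity operad \cite{Getzler0}.

\section{The proof of Theorem \ref{thm:strict}}\label{sec:proof1}
We apply the constructions of section \ref{sec:S} also to the aritywise tensor product $\BV\otimes\BV$, with the square-zero element $\Delta'+\Delta''=\Delta\otimes1+1\otimes\Delta$. For $r\geq 3$ we have $\hS(\BV\otimes\BV)((A))=\hS\BV((A))\otimes\BV((A))$ as graded vector spaces. We set $f_A=s_1\otimes\Delta$ for $r=2$, and for $r\geq3$
\begin{equation}\label{equ:f}
f_A=\xi(p_A\otimes c_A\otimes c_A)
=\sum_{|k|=r-3}\frac{(r-3)!}{\prod_ak_a!}\ \prod_{a\in A}\Big(x^a_{k_a}-y^a_{k_a}(\Delta'_a+\Delta''_a)\Big)(c_A\otimes c_A).
\end{equation}
All terms of \eqref{equ:f} have level $r-3$. In a term with $q$ factors $\Delta''_a$, the component in $\hS\BV((A))$ has weight $2q$. Hence $f_A$ is a map $\BV((A))^*\to S\BV((A))$ of degree zero. It preserves the weight, which on $\BV^*$ is by definition twice the degree.

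\begin{prop}\label{prop:f}
The elements $f_A$ satisfy \eqref{equ:MC}, and hence define a morphism $\Phi:\Bar^c\BV^*\to S\BV$.
\end{prop}

We deduce this from a computation in the $Q$-construction, which for $\BV$ appears in \cite[Section 4]{W}.

\begin{lemma}\label{lem:MCQ}
The elements $z_A=p_A\otimes c_A$ of $Q'\BV$ satisfy
\[
dz_A+\sum_{\text{splittings}}\mu_e(z_{A_1\sqcup\alpha}\otimes z_{A_2\sqcup\beta})=0 .
\]
The same holds for the elements $p_A\otimes c_A\otimes c_A$ of $Q'(\BV\otimes\BV)$.
\end{lemma}
\begin{proof}
By \eqref{equ:E}, the left-hand side is $\sum_{\{a,b\}}P_{ab}\otimes E_{ab}$, where $P_{ab}$ is the difference of the two sides of \eqref{equ:TRR}. In the second case $E_{ab}$ is replaced by $E_{ab}\otimes c_A+c_A\otimes E_{ab}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:f}]
For $r=2$ the equation follows from $\Delta^2=0$. For $r\geq3$, the trees with a bivalent vertex contribute $\sum_au_a\Delta_a''f_A$ to \eqref{equ:MC}. Together with $df_A$ this gives
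\[
\sum_a\big(d_a+u_a(\Delta_a'+\Delta_a'')\big)f_A,
\]
which is the differential of $f_A$ in $\hS(\BV\otimes\BV)$. The other terms are the compositions in $\hS(\BV\otimes\BV)$ along the splittings. So \eqref{equ:MC} is the image under $\xi$ of the equation of Lemma \ref{lem:MCQ}.
\end{proof}

In a strict operad the role of Willwacher's ternary operation is played by a Massey product. Let $\sO$ be strict, and suppose that $H(\sO((r)))$ vanishes in degrees $>2r-6$ for all $r\geq3$. Let $X$ and $Y$ be cocycles of arities $r_1,r_2\geq3$ and degrees $2r_1-6$ and $2r_2-6$, with chosen legs $\alpha$ and $\beta$. Let $s\in\sO((2))$ be an $S_2$-invariant cocycle of degree $1$. By our assumption the compositions at $\alpha$ and $\beta$ are exact, say $\mu(s\otimes X)=dX'$ and $\mu(s\otimes Y)=dY'$. By \eqref{equ:strict} we obtain a class
\begin{equation}\label{equ:massey}
\langle X,s,Y\rangle=\big[\mu_e(X'\otimes Y+X\otimes Y')\big],\qquad e=\{\alpha,\beta\}.
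\end{equation}
There is no indeterminacy, since the cohomology also vanishes in the degrees of $X'$ and $Y'$. As usual, the class depends only on the cohomology classes of the arguments, and is preserved by strict morphisms between such operads.

\begin{lemma}\label{lem:massey}
In $S\BV$ we have $\langle\gamma_{A_1\sqcup\alpha},s_1,\gamma_{A_2\sqcup\beta}\rangle=[\gamma_A]\neq0$ for every splitting of $A$.
\end{lemma}
\begin{proof}
Since $uy_0=0$, we have $u_\alpha\xi_0^\alpha=u_\alpha x_0^\alpha=(d_\alpha+u_\alpha\Delta_\alpha)y_0^\alpha$. So we may obtain $X'$ from $X=\gamma_{A_1\sqcup\alpha}$ by replacing $\xi_0^\alpha$ with $y_0^\alpha$, and similarly for $Y'$. These elements have level zero and positive weight, and hence lie in $S\BV$. Each of the two summands in \eqref{equ:massey} equals $\langle y_0,x_0\rangle\gamma_A=\frac12\gamma_A$. The class $[\gamma_A]$ generates $H_0(\M_{0,A})$ by Lemma \ref{lem:xi}.
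\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
It remains to show that $\Phi$ is a quasi-isomorphism. In arity two, both operads are freely generated by one element of degree $1$, and $\Phi(\Delta^*)=\pm s_1$. So $\Phi$ is an isomorphism there.

In arity three, $c_3^*$ is a cocycle and $\Phi(c_3^*)=\gamma_3$. By \eqref{equ:DCV} and Lemma \ref{lem:xi}, the Massey products \eqref{equ:massey} are defined in both operads. Lemma \ref{lem:massey} and induction on $r$ then show that all $[\gamma_A]$ lie in the image of $H(\Phi)$. By Lemma \ref{lem:xi} the map $H(\Phi)$ is surjective. For $r\geq3$ its source and target have the same finite dimension, again by \eqref{equ:DCV} and Lemma \ref{lem:xi}. Hence it is bijective.
\end{proof}

\section{The differential of the minimal model}\label{sec:M}
The arity two part of $\sM$ is the free associative algebra $L=\Q\langle\delta_1,\delta_2,\dots\rangle$. We denote its differential by $d_L$. The transposition acts as the graded anti-involution with $\delta_k^\dagger=(-1)^{k-1}\delta_k$, which commutes with $d_L$. The map $L\to\Lambda$ sending $\delta_1$ to $\Delta$ and the other $\delta_k$ to zero is the Koszul resolution of $\Lambda$.

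Collecting the bivalent vertices along each edge and each leg, we have for $r\geq3$
\begin{equation}\label{equ:Mtrees}
\sM((A))=\bigoplus_{T\text{ stable}}\cH_T\otimes L^{\otimes(A\sqcup E)}\,[2r-6-2|E|].
\end{equation}
A word on a leg is read from the free end towards the vertex. A word on an edge is read along a chosen direction, and changing the direction applies $\dagger$. We construct the differential over $\R$ and then observe that it is rational.

\subsection{Holonomy}
Let $\cR$ be a finite dimensional graded commutative algebra and $X$ a manifold. Let $\Theta:X\times\R\to\cR^1$ be a $C^2$ function that takes constant values $\Theta_\pm$ for $\pm\tau\gg0$, locally uniformly in $X$. Here $\tau$ is the coordinate on $\R$. We write $\dot\Theta=\partial_\tau\Theta$, and $d_X$ for the de Rham differential of $X$. Define
\begin{equation}\label{equ:hol}
b(\tau)=\sum_{k\geq1}k\,\dot\Theta\,(d_X\Theta)^{k-1}\delta_k,
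\qquad
\Hol(\Theta)=\sum_{j\geq0}\ \int_{\tau_1<\dots<\tau_j}b(\tau_1)\cdots b(\tau_j)\,d\tau_1\cdots d\tau_j .
\end{equation}
Both are elements of total degree zero in $\Omega^\bullet(X)\otimes\cR\otimes L$, where forms are of class $C^1$. The sums are finite because $\cR$ is finite dimensional.

\begin{lemma}\label{lem:hol}
The holonomy has the following properties.
\begin{enumerate}
\item $(d_X+d_L)\Hol(\Theta)=0$.
\item It is unchanged by a substitution $\tau\mapsto\tau+\sigma$, for $\sigma$ a smooth function on $X$.
\item Replacing $\Theta(\tau)$ by $-\Theta(-\tau)$ replaces it by $\Hol(\Theta)^\dagger$.
\item Its image under $L\to\Lambda$ is $\exp((\Theta_+-\Theta_-)\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The curvature $F=d_X\Theta+d\tau\,\dot\Theta$ is even and closed. Therefore $\mathbb A=\sum_k\delta_kF^k$ is closed under the de Rham differential, and $d_L\mathbb A+\mathbb A^2=0$. We have $\mathbb A=\mathbb A_0+d\tau\,b$, where $\mathbb A_0$ contains no $d\tau$. With $\nabla=d_X+d_L$, the $d\tau$-component of the flatness equation reads
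\[
\partial_\tau\mathbb A_0=\nabla b+\mathbb A_0b-b\mathbb A_0 .
\]
Let $G$ solve $\partial_\tau G=Gb$ with $G=1$ for $\tau\ll0$, so that $G=\Hol(\Theta)$ for $\tau\gg0$. Then $V=\nabla G-G\mathbb A_0$ satisfies $\partial_\tau V=Vb$. It vanishes for $\tau\ll0$, and hence everywhere. Since $\mathbb A_0=0$ for $\tau\gg0$, this proves (1).

The substitution in (2) adds $d\sigma\,\dot\Theta$ to $d_X\Theta$. As $\dot\Theta^2=0$, it only translates $b$. The substitution in (3) replaces $b(\tau)$ by $b(-\tau)^\dagger$. Finally, the image of $b$ in (4) is $\dot\Theta\Delta$.
\end{proof}

\subsection{The connections attached to a tree}
Let $\varphi:\R\to[0,1]$ be the $C^2$ function
\[
\varphi(x)=\begin{cases}0&\text{if $x\leq-\frac12$},\\ \frac12+\frac{15}8x-5x^3+6x^5&\text{if $|x|\leq\frac12$},\\1&\text{if $x\geq\frac12$}.\end{cases}
\]
It satisfies $\varphi(x)+\varphi(-x)=1$.

Fix a stable tree $T$. For a half-edge $h$ and $U\subset E$, let $\theta_h^U=\rho_U(\theta_h)\in\cR_T^1$ if $h$ is a half-edge of $T_U$, and let $\theta_h^U=0$ otherwise. For $t\in\R^E$ and $\tau\in\R$ we set
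\begin{equation}\label{equ:Theta}
\Theta_h(\tau)=\sum_{U\subset E}\ \prod_{e\in U}\varphi(\tau-t_e)\prod_{e\notin U}\varphi(t_e-\tau)\ \theta_h^U .
\end{equation}
The coefficients add up to $1$. One may think of $T$ as growing from a single vertex, with the edge $e$ appearing near the time $t_e$. Then $\Theta_h(\tau)$ is the form \eqref{equ:theta} of the vertex that carries $h$ at time $\tau$.

This defines $\Theta_a$ for each leg $a$. For an edge $e=\{\alpha,\beta\}$, directed from the vertex of $\beta$ to the vertex of $\alpha$, we put
\begin{equation}\label{equ:Thetae}
\Theta_e(\tau)=\Theta_\alpha(t_e+\tau)-\Theta_\beta(t_e-\tau).
\end{equation}
Thus $\Theta_a$ runs from $\rho_T\theta_a$ to $\theta_a$, and $\Theta_e$ runs from $-\theta_\beta$ to $\theta_\alpha$. For $c\in A\sqcup E$ let $F_c$ be the curvature of $\Theta_c$, and let $\Hol_c=\Hol_c^T=\Hol(\Theta_c)$, with parameter space $\R^E$. By Lemma \ref{lem:hol}(3), this is compatible with changing the direction of an edge.

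\begin{lemma}\label{lem:basic}
Each $\Hol_c$ has coefficients in $\cB_T\otimes L$, and is pulled back from the quotient $X_E=\R^E/\R$ by the diagonal translations.
\end{lemma}
\begin{proof}
We apply the operators $\iota_a$ and $\iota_\alpha-\iota_\beta$ that define $\cB_T$ to $\Theta_c$. By the properties of $\rho_U$ from section \ref{sec:conn}, the only non-zero results are $\iota_a\Theta_a=1$ and
\[
(\iota_\alpha-\iota_\beta)\Theta_e=\varphi(\tau)+\varphi(-\tau)=1\qquad\text{for $e=\{\alpha,\beta\}$}.
\]
These are constant, so all derivatives of $\Theta_c$ lie in $\cB_T$. Only derivatives enter \eqref{equ:hol}.

The function $\Theta_e$ depends only on $\tau$ and on differences of the times. The same holds for $\Theta_a$ after the substitution $\tau\mapsto\tau+t_{e_0}$, for any edge $e_0$. Now use Lemma \ref{lem:hol}(2).
\end{proof}

\subsection{The differential}
Suppose $E\neq\emptyset$. Let $K_E\subset X_E$ be the set of points such that, after sorting the $t_e$, consecutive values differ by at most $2$. It is a union of $|E|!$ cubes of dimension $|E|-1$.

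We fix the sign of the operator $I_E=\Res_T\int_{K_E}$ as follows. Let $\int_e$ be the odd operator that moves $dt_e$ to the left and integrates over $t_e$. Then $J_E=\prod_{e\in E}(\iota_e\int_e)$ is a product of commuting even operators. Choose a piecewise linear function $\lambda:\R^E\to\R$ that commutes with translations, for example one of the $t_e$, and put $\chi=d(\varphi\circ\lambda)$. For a $\cB_T$-valued form $\Xi$ on $X_E$ we set
\[
I_E(\Xi)=J_E(\mathbf 1_{K_E}\,\chi\,\Xi).
\]
This does not depend on $\lambda$, since $\chi$ has integral $1$ over each orbit, and it involves no ordering of $E$. The operator $I_E$ has degree $1-2|E|$.

The precise meaning of \eqref{equ:main} is then
\[
dg=\sum_{T\text{ stable},\ E\neq\emptyset}I_E\big(\Xi_T(g)\big),
\qquad
\Xi_T(g)=\Big(\prod_{c\in A\sqcup E}\Hol_c\Big)\rho_T(g),
\]
where $\Hol_c$ takes values in the $c$-th copy of $L$ in \eqref{equ:Mtrees}. This formula is equivariant and decomposable, and by \eqref{equ:Mtrees} it has degree $1$. It also preserves the weight, if $\delta_k$ has weight $2k$ and $\cH_A^q$ has weight $2(r-3-q)$. Its coefficients are integrals of rational polynomials over finitely many compact rational polyhedra, and so are rational. We extend $d$ to $\sM$ as a derivation.

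\begin{prop}\label{prop:d2}
We have $d^2=0$.
\end{prop}

We will apply Stokes' theorem on $K_E$, and so we first describe $\Xi_T(g)$ on the boundary. Let $E=E_1\sqcup E_2$ with both parts non-empty, and put $T_1=T_{E_1}$. Cutting the edges in $E_1$ decomposes $T$ into subtrees $T^w$, one for each vertex $w$ of $T_1$.

\begin{lemma}\label{lem:factor}
On the region where $\min_{E_2}t-\max_{E_1}t>1$, the holonomies of $T$ factor as follows.
\begin{itemize}
\item For a leg $a$ lying in $T^w$, we have $\Hol_a^T=\rho_{E_1}(\Hol_a^{T_1})\,\Hol_a^{T^w}$.
\item For an edge $e\in E_2$ lying in $T^w$, we have $\Hol_e^T=\Hol_e^{T^w}$.
\item For an edge $e\in E_1$, directed from the leg $\beta$ of $T^{w'}$ to the leg $\alpha$ of $T^w$, we have
\[
\Hol_e^T=(\Hol_\beta^{T^{w'}})^\dagger\,\rho_{E_1}(\Hol_e^{T_1})\,\Hol_\alpha^{T^w}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Locally we may choose a constant $m$ with $\max_{E_1}t+\frac12<m<\min_{E_2}t-\frac12$. For $\tau\leq m$ only subsets $U\subset E_1$ contribute to \eqref{equ:Theta}. There $\Theta_h^T=\rho_{E_1}\Theta_h^{T_1}$ if $h$ is a half-edge of $T_1$, and $\Theta_h^T=0$ otherwise. For $\tau\geq m$ only subsets $U\supset E_1$ contribute. There $\Theta_h^T=\Theta_h^{T^w}$, where $T^w$ contains $h$. Moreover, $\Theta_h^{T_1}$ is constant for $\tau\geq m$, and $\Theta_h^{T^w}$ is constant for $\tau\leq m$.

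So $\Theta_a^T$ is a concatenation of two paths, which gives the first formula. If $h$ is half of an edge in $E_2$, then $\Theta_h^T$ and $\Theta_h^{T^w}$ both vanish for $\tau\leq m$. They therefore agree everywhere, which gives the second formula.

For $e\in E_1$ put $\tau_0=m-t_e>\frac12$. For $\tau\geq\tau_0$ the second term of \eqref{equ:Thetae} vanishes, and for $\tau\leq-\tau_0$ the first one does. Hence
\[
\Theta_e^T(\tau)=
\begin{cases}
-\Theta_\beta^{T^{w'}}(t_e-\tau)&\text{if $\tau\leq-\tau_0$},\\
\rho_{E_1}\Theta_e^{T_1}(\tau)&\text{if $|\tau|\leq\tau_0$},\\
\Theta_\alpha^{T^w}(t_e+\tau)&\text{if $\tau\geq\tau_0$}.
\end{cases}
\]
The third formula now follows from Lemma \ref{lem:hol}(2) and (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:d2}]
Write $d=d_L+d'$, where $d'$ acts on the generators of arity $\geq3$. Since $d_L^2=0$, we must show that $d_Ld'g+d'd'g=0$. We consider the component of a fixed stable tree $T$ and write $\Xi=\Xi_T(g)$. The operator $I_E$ is odd, so Lemma \ref{lem:hol}(1) gives
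\[
d_LI_E(\Xi)=-I_E(d_L\Xi)=I_E(d_X\Xi).
\]

The boundary of $K_E$ has one face for each ordered decomposition $E=E_1\sqcup E_2$ into non-empty parts. With $\lambda_1=\max_{E_1}t$ and $\lambda_2=\min_{E_2}t$, this face is given by $\lambda_2-\lambda_1=2$, and is a copy of $K_{E_1}\times K_{E_2}$. Put $\chi_i=d(\varphi\circ\lambda_i)$ and use $\chi=\chi_1$. The function $\lambda_2$ increases in the outward direction, so the contribution of the face to Stokes' formula is
\[
J_E(\mathbf 1_{K_{E_1}\times K_{E_2}}\,\chi_1\chi_2\,\Xi|_{\mathrm{face}})=-I_{E_2}I_{E_1}(\Xi|_{\mathrm{face}}).
\]
We obtain
\begin{equation}\label{equ:stokes}
d_LI_E(\Xi)+\sum_{E=E_1\sqcup E_2}I_{E_2}I_{E_1}(\Xi|_{\mathrm{face}})=0 .
\end{equation}

By Lemmas \ref{lem:basic} and \ref{lem:factor}, the form $\Xi|_{\mathrm{face}}$ is pulled back from $X_{E_1}\times\prod_wX_{E(T^w)}$, where the product is over those $T^w$ that have an edge. If there are at least two of these, the product has smaller dimension than the face, and the integral vanishes.

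Otherwise $E_2=E(T^w)$ for a single vertex $w$ of $T_1$. The holonomies of $T^w$ are even, independent of the $t_e$ with $e\in E_1$, and killed by the $\iota_e$ with $e\in E_1$. Also $\rho_{E_1}$ commutes with $I_{E_1}$. So the term in \eqref{equ:stokes} equals
\[
I_{E_2}\Big(\prod_c\Hol_c^{T^w}\cdot\rho_{E_1}I_{E_1}\big(\Xi_{T_1}(g)\big)\Big),
\]
where the words on the legs of $T^w$ are joined to those of $T_1$ as in Lemma \ref{lem:factor}. This is the result of taking the $T_1$-component of $d'g$, applying $d'$ at $w$, and taking the $T^w$-component. Every contribution to the $T$-component of $d'd'g$ arises exactly once in this way. Hence \eqref{equ:stokes} is the required identity.
\end{proof}

\subsection{Remark: the individual operations}\label{sec:ops}
Expanding \eqref{equ:hol} gives the dual operations on \eqref{equ:DCV}. Let $T$ be a stable tree with an edge $e_0$, decorated by $h\in\bigotimes_wH_\bullet(\M_{0,\st(w)})$. Insert bivalent vertices decorated by $u^{k_1},\dots,u^{k_j}$ on the edges or legs $c_1,\dots,c_j$. Then for $g\in H^\bullet(\M_{0,A})$
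\begin{equation}\label{equ:muT}
\big\langle g,\mu(h,u^{k_1},\dots,u^{k_j})\big\rangle
=\pm\Big\langle\Res_T\int F_{c_1}(t,\tau_1)^{k_1}\cdots F_{c_j}(t,\tau_j)^{k_j}\,\rho_T(g),\ h\Big\rangle,
\end{equation}
with the sign determined by \eqref{equ:hol} and $I_E$. We integrate over $t\in K_E$, normalized by $t_{e_0}=0$, and over all $\tau_i$ that are ordered along each edge and leg like the bivalent vertices. In particular the operation vanishes unless $\sum_i(k_i-1)=|E|-1$. The only other non-zero operation is the product in arity two.

If $T$ is a splitting, then each $\Theta_c$ moves along a line, and the $T$-component of $dg$ is
\begin{equation}\label{equ:oneedge}
\iota_e\Big(\prod_{c\in A\sqcup\{e\}}(1+\eta_c\delta_1^c)\,\rho_T(g)\Big),
\qquad \eta_e=\theta_e,\quad \eta_a=\theta_a-\rho_T\theta_a .
\end{equation}
Here $\delta_1^c$ is $\delta_1$ placed on $c$. The term without $\delta_1$ is the residue that defines the gravity operad.

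For a first higher term take $r=5$, $g=1$, and a single $\delta_2$ on the leg $1$. Using \eqref{equ:kappa} one finds the coefficient $-\frac19$ for the three trivalent trees with this leg at the middle vertex, and $-\frac1{18}$ for the other twelve. The coefficients add up to $-1=-\int_{\MM_{0,5}}\psi_1^2$.

\section{The proof of Theorem \ref{thm:minimal}}\label{sec:proof2}
Let $\sN$ be the quotient of $\sM$ by the dg ideal generated by the kernel of $L\to\Lambda$. It is given by \eqref{equ:Mtrees} with $L$ replaced by $\Lambda$. The projection $\sM\to\sN$ is a quasi-isomorphism. Indeed, the filtration by $|E|$ is finite in each arity, and the associated graded map is induced by $L\to\Lambda$.

By Lemma \ref{lem:hol}(4), all holonomies become $0$-forms in $\sN$. So only splittings contribute to the differential, and in the notation of \eqref{equ:oneedge}
\begin{equation}\label{equ:dN}
dg=\sum_{\text{splittings }T}\iota_e\Big(\exp\Big(\sum_c\eta_c\Delta_c\Big)\rho_T(g)\Big)\qquad\text{in $\sN$}.
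\end{equation}
In particular, the differential of $\sN$ raises $|E|$ by exactly one.

\begin{lemma}\label{lem:pi}
There is a surjective morphism of dg cyclic operads $\pi:\sN\to\BV$ that is the identity on $\Lambda$, sends $1\in\cH_3$ to $c_3$, and kills $\cH_A$ for $r\geq4$.
\end{lemma}
\begin{proof}
We need $\pi(dg)=0$. For $r=3$ we have $dg=0$, and for $r\geq5$ every splitting has a vertex of valence $\geq4$. So let $r=4$. Then $\cB_T=\Q\oplus\Q\theta_e$ for each of the three splittings, and each pair of legs is separated by exactly two of them.

If $g=\sum g_{ab}\omega_{ab}\in\cH_4^1$, then $\eta_c\,\rho_T(g)=0$. Therefore
\[
\pi(dg)=\sum_T(\iota_e\rho_Tg)\,c_4=2\sum g_{ab}\,c_4=\sum_a(\iota_ag)\,c_4=0 .
\]
If $g=1$, we use $\iota_e\eta_e=1$ and $\iota_e\eta_a=-\frac13$, which follows from \eqref{equ:kappa}. By \eqref{equ:E} we get
\[
\pi(d1)=\sum_T\circ_e\Delta_\alpha(c_3\otimes c_3)-\sum_a\Delta_ac_4=2\sum E_{ab}-2\sum E_{ab}=0 .
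\]
The map is surjective because $c_3$ and $\Delta$ generate $\BV$.
\end{proof}

\begin{lemma}\label{lem:N}
For $r\geq3$ the cohomology of $\sN((A))$ is concentrated on the trivalent trees and has dimension $2^{r-1}(r-1)!$.
\end{lemma}
\begin{proof}
We first remove the exponentials from \eqref{equ:dN} by an odd Fourier transform. Fix an ordering of $A$, and for a stable tree $T$ with ordered edges define
\[
\cF_T:\cR_T^{\bal}\to\cH_T\otimes\Lambda^{\otimes(A\sqcup E)},\qquad
\cF_T(z)=\prod_{e\in E}\iota_e\prod_{a\in A}\iota_a\,\Big(\exp\Big(\sum_{c\in A\sqcup E}\theta_c\Delta_c\Big)z\Big).
\]
Up to sign, this sends a monomial in the $\theta_c$ to the complementary monomial in the $\Delta_c$. So it is bijective.

Let $T'$ arise from $T$ by splitting a vertex, with new edge $e'$, and let $\rho:\cR_T\to\cR_{T'}$ be the cocomposition. By \eqref{equ:dN}, the $T'$-component of $d\cF_T(z)$ is
\[
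\iota_{e'}\Big(\exp\Big(\theta_{e'}\Delta_{e'}+\sum_{c\in A\sqcup E}(\theta_c-\rho\theta_c)\Delta_c\Big)\rho\,\cF_T(z)\Big).
\]
Here we used that $\theta_c=\rho\theta_c$ if $c$ does not meet the split vertex. For $c\in A\sqcup E$, the operator $\iota_c$ commutes with $\rho$ and kills the exponent. We may therefore move these operators to the left and multiply the two exponentials. The result is $\cF_{T'}(\rho z)$, with $e'$ as the first edge of $T'$.

Thus, up to regrading, $\sN((A))$ is the complex $\bigoplus_T\det(E)\otimes\cR_T^{\bal}$, with differential given by cocomposition. Its dual is
\begin{equation}\label{equ:relbar}
\bigoplus_{T\text{ stable}}\det(E)\otimes\BV(T)/(\Delta_\alpha-\Delta_\beta)_{\{\alpha,\beta\}\in E},
\end{equation}
with differential given by contracting edges.

Choose a root $0\in A$. The inclusion $\Ger\subset\BV$ gives maps
\[
\Lambda^{\otimes(A\setminus0)}\otimes\Ger(T)\to\BV(T)/(\Delta_\alpha-\Delta_\beta)
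\]
that commute with the edge contractions. They are surjective: write the decoration of the root vertex in terms of $\Ger$ and operators $\Delta$ on its inputs, move these operators across the edges, and repeat at the next vertices. Moreover, with $r_w=|\st(w)|$, the target has dimension
\[
\dim\cR_T^{\bal}=2^{r+|E|}\prod_w\frac{(r_w-1)!}2=2^{r-1}\prod_w(r_w-1)!,
\]
and this is also the dimension of the source. Hence \eqref{equ:relbar} is the tensor product of $\Lambda^{\otimes(r-1)}$ with the bar construction of $\Ger$. The lemma now follows from the Koszul property recalled in section \ref{sec:BV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
The first claim was shown in section \ref{sec:M}. The map $\pi$ is an isomorphism in arity two. For $r\geq3$, all elements of $\sN((A))$ supported on trivalent trees are closed, and their images span $\BV((A))$. So $H(\pi)$ is surjective, and it is bijective by the dimension count of Lemma \ref{lem:N}. Hence $\sM\to\sN\to\BV$ is a quasi-isomorphism.

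The operad $\sM$ is finite dimensional in each arity and degree. Its dual is therefore the bar construction of a minimal 1-shifted cyclic $\infty$-operad $\sH$, whose underlying sequence is dual to the generators of $\sM$. By Poincar\'e duality this sequence is the right-hand side of \eqref{equ:DCV}. We obtain a quasi-isomorphism $\BV^*\to\Bar\sH$. Both cooperads are non-negatively graded, so only finitely many trees contribute to each arity and degree of their cobar constructions. It follows that $\Bar^c\BV^*\to\Bar^c\Bar\sH\simeq\sH$ is a quasi-isomorphism as well.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The first part of Theorem \ref{thm:lower} will follow from Lemma \ref{lem:massey}. For the second we use another homotopy invariant, which for $\Bar^c\BV^*$ detects the powers of a $\psi$-class.

Let $\sO$ be a 1-shifted cyclic $\infty$-operad, and fix $A=\{1,\dots,r\}$ with $r\geq4$. Let $\Bar_0\sO\subset\Bar\sO((A))$ be spanned by the stable trees. Let $\Bar_1\sO$ be spanned by these and by the trees with exactly one bivalent vertex, located on the leg $1$. Both are subcomplexes, and there is an exact sequence
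\[
0\to\Bar_0\sO\to\Bar_1\sO\to\sO((2))\otimes\Bar_0\sO\to0 .
\]
Its connecting morphism has a component
\[
m_r:H^{2r-7}(\sO((2)))\otimes H^0(\Bar_0\sO)\to H^{2r-6}(\Bar_0\sO).
\]
An $\infty$-morphism induces a morphism of these exact sequences. An $\infty$-quasi-isomorphism induces a quasi-isomorphism on $\Bar_0$, as the finite filtration by the number of vertices shows. So whether $m_r$ vanishes depends only on the quasi-isomorphism type of $\sO$.

\begin{lemma}\label{lem:psi}
For $\sO=S\BV$ the map $m_r$ is non-zero for all $r\geq4$.
\end{lemma}
\begin{proof}
By \eqref{equ:mu2}, the map $m_r(s_{r-3}\otimes-)$ is induced by $u_1^{r-3}$, acting on the vertex that carries the leg $1$. By Lemma \ref{lem:xi} we have a quasi-isomorphism $\xi:\Bar_0Q^+\BV\to\Bar_0S\BV$.

Define an odd map $h$ by the same formula as $\xi$, but with $\xi_j^1$ replaced by $y_j^1$ at the leg $1$. It preserves levels and raises the weight by two, so it takes values in $\Bar_0S\BV$. It anticommutes with all terms of the differential except the one at the leg $1$. There we have, with $y_{-1}=0$,
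\[
(d_1+u_1\Delta_1)y_j^1+y_{j-1}^1\Delta_1=u_1\xi_j^1-\xi_{j-1}^1 .
\]
Hence $Dh+hD=u_1\xi-\xi\partial_1$. It therefore suffices to show that $\partial_1^{r-3}$ is non-zero on $H^0(\Bar_0Q^+\BV)$.

By Lemma \ref{lem:MCQ}, the element $z=\sum_{T\text{ stable}}\bigotimes_wz_{\st(w)}$ is a cocycle of degree zero. The polynomial $p_{\st(w)}$ has degree $|\st(w)|-3$, so $\partial_1^{r-3}$ kills all terms of $z$ with more than one vertex. Thus
\[
\partial_1^{r-3}z=\Big(\int_{\MM_{0,r}}\psi_1^{r-3}\Big)\,1\otimes c_A=1\otimes c_A .
\]
Trees with at least two vertices have degree $\leq2r-8$. A primitive of $1\otimes c_A$ would therefore lie in $Q^+\BV((A))$, and by Lemma \ref{lem:xi} there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(1) By Theorem \ref{thm:strict}, $\sO$ is connected to $S\BV$ by strict quasi-isomorphisms. By Lemma \ref{lem:massey}, it has a non-zero Massey product \eqref{equ:massey} with $X$ and $Y$ of arity $3$ and degree $0$. If $\sO((3))$ vanished in degree $1$ or in degree $2$, we could take $X'=Y'=0$, a contradiction. Both $Q\BV((3))$ and $H(\Bar^c\BV^*((3)))$ are concentrated in degrees $\leq0$.

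(2) The case $N=2$ is given by the product in arity two. For $N\geq3$ put $r=N+1$. By Theorem \ref{thm:strict} and Lemma \ref{lem:psi}, the map $m_r$ is non-zero for $\sO$. Since $\sO$ is minimal, $\sO((n))$ lives in degrees between $n-3$ and $2n-6$ for $n\geq3$. So the degree zero part of $\Bar_0\sO$ is spanned by trivalent trees, and the part of degree $2r-6$ is supported on the tree with one vertex. It follows that $m_r$ is a sum of operations $\mu_T$ in which $T$ has $r-2$ trivalent vertices and one bivalent vertex. One of these is non-zero, and it has $r-1=N$ inputs.
\end{proof}

\end{document}
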